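\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGamL}{\mathrm{P\Gamma L}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}

\title[Abelian covers of complete graphs]{On the two-arc-transitive abelian covers of complete graphs}
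\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a connected regular cover of $K_n$ with abelian covering group $N$, whose fibre-preserving group is transitive on $2$-arcs. For $n\ge25$ we determine the covers in which $N$ is a minimal normal subgroup of that group, with no restriction on the rank of $N$. For each $r$, we then list all the covers in which $N$ has rank at most $r$, provided that also $n\ge(2r)^{r/2}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K_n$ be the complete graph on a set $\Omega$ of size $n$. A connected graph $X$ is a \textit{regular cover} of $K_n$ with \textit{covering group} $N$ if $N$ is a finite semiregular group of automorphisms of $X$, the quotient graph $X/N$ is $K_n$, and the quotient map is bijective on neighbourhoods. The cover is \textit{abelian} if $N$ is abelian, and its \textit{rank} is then the least number of generators of $N$. The normalizer $\widehat G$ of $N$ in $\mathrm{Aut}(X)$ is the \textit{fibre-preserving group}. We call the cover \textit{$2$-arc-transitive} if $\widehat G$ is transitive on the $2$-arcs of $X$, and \textit{minimal} if $N$ is a minimal normal subgroup of $\widehat G$. We are concerned with the following problem.

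\begin{problem}\label{prob}
Determine the $2$-arc-transitive abelian covers of $K_n$.
\end{problem}

Praeger's reduction theorem \cite{Praeger} divides the study of finite $2$-arc-transitive graphs into finding the basic graphs and finding their regular covers. The complete graphs are the first instance of the second task. Their antipodal distance-transitive covers were classified by Godsil, Liebler and Praeger \cite{GLP}. Work on $2$-arc-transitive covers has proceeded one class of covering groups at a time. Du, Maru\v{s}i\v{c} and Waller \cite{DMW} treated cyclic groups and $\Z_p^2$ in 1998, Du, Kwak and Xu \cite{DKX} treated $\Z_p^3$ in 2005, and Xu, Du, Kwak and Xu \cite{XDKX} treated metacyclic groups in 2015. Malni\v{c}, Maru\v{s}i\v{c} and Poto\v{c}nik \cite{MMP} described the elementary abelian covers of a graph by invariant subspaces of its cycle space, and Conder and Ma \cite{ConderMa} determined the arc-transitive abelian covers of $K_4$.

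We treat all ranks at once, by computing the irreducible quotients of the cycle space of $K_n$ in every characteristic. Minimal covers are the natural starting point, because every $2$-arc-transitive cover with a nontrivial soluble covering group has a minimal abelian one as a quotient.

Let $H$ be the group of integral cycles of $K_n$. Each subgroup $U$ of finite index in $H$ gives an abelian cover with covering group $H/U$; see Section~\ref{sec:prelim}. For a homomorphism $c$ on $H$ with finite image, we write $X(c)$ for the cover given by $\ker c$. The \textit{join} of several covers is the one given by the intersection of their subgroups. A \textit{voltage} is a function $\varphi$ from the arcs of $K_n$ to an abelian group such that $\varphi(y,x)=-\varphi(x,y)$. Summing it over cycles gives a homomorphism on $H$, and hence a cover. The following covers are all $2$-arc-transitive.

\begin{example}\label{ex}
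Let $n\ge25$.
\begin{enumerate}
\item The constant voltage $1\in\Z_2$ gives the bipartite double $K_{n,n}-nK_2$.

\item Let $p$ be an odd prime. Let $\overline A$ be the space of vectors in $\F_p^\Omega$ with coordinate sum zero, taken modulo the constant vectors in it. The natural map $H\to\Lambda^2\overline A$ gives a cover of rank $\binom{n-1}2$ if $p\nmid n$, and of rank $\binom{n-2}2$ if $p\mid n$.

\item Let $n\equiv0$ or $3\pmod4$, and regard $H/2H$ as the space of graphs on $\Omega$ with all degrees even. Factor out those that are complete bipartite or complements of complete bipartite graphs, an empty part being allowed. This gives a cover of rank $(n-1)(n-4)/2$ or $n(n-3)/2$, respectively.

\item Let $\Omega=\F_2^d$. The voltage $\varphi(x,y)=x\wedge y$ gives a cover of rank $\binom d2$.

\item Let $\Omega=\mathrm{PG}(1,q)$, where $q=p^f$ and $p$ is an odd prime. Take $e=(e_0,\dots,e_{f-1})$ with $0\le e_i\le(p-1)/2$ and $\sum e_i$ odd. Define
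\[
\varphi_e(\langle x\rangle,\langle y\rangle)=\bigotimes_{i=0}^{f-1}\left(\Big(\frac{xy}{\det(x,y)}\Big)^{e_i}\right)^{(p^i)},
\]
where products are formed in the symmetric algebra of $\F_q^2$ and $(p^i)$ denotes the Frobenius twist. This gives an elementary abelian cover $X_e$ of rank $b\prod_i(2e_i+1)$, where $b$ is the number of distinct cyclic shifts of $e$. Two tuples give the same cover exactly when they are cyclic shifts of each other.

\item Let $\Omega=\mathrm{PG}(1,q)$ with $q$ odd. The largest quotient of $H$ on which $\PSL_2(q)$ acts trivially gives a cover $Y_q$. Its covering group is $\Z_2^2$ if $q\equiv1\pmod4$ and $\Z_4$ if $q\equiv3\pmod4$.
\end{enumerate}
\end{example}

The covers in (1) and (6) appear in \cite{DMW}, and those of rank three in (5) appear in \cite{DKX}. We prove two theorems.

\begin{theorem}\label{thm:main}
Let $n\ge25$, let $X$ be a minimal $2$-arc-transitive abelian cover of $K_n$ whose covering group $N$ has exponent $p$, and put $G=\widehat G/N$. Then one of the following holds.
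\begin{enumerate}
\item[(a)] $X$ is one of the covers in Example~\ref{ex} $(1)$--$(5)$.
\item[(b)] $n=q+1$, $p\nmid q$ and $\PSL_2(q)\le G\le\PGamL_2(q)$. Moreover, $X$ is the join of the $G$-conjugates of $X(c)$, where $c:H\to L$ is a nonzero $\PSL_2(q)$-homomorphism to a module $L$ in Table~\ref{tab:cross}.
\end{enumerate}
Conversely, the covers in {\rm(a)} are minimal and $2$-arc-transitive. In {\rm(b)}, the homomorphisms to $L$ form a space whose dimension $m(L)$ is given in the table. For each $3$-transitive $G$ the join is $2$-arc-transitive, and its covering group has at most $m(L)$ composition factors as a $G$-module.
\end{theorem}

\begin{theorem}\label{thm:rank}
Let $r\ge1$ and $n\ge\max\{25,(2r)^{r/2}\}$, and let $X$ be a $2$-arc-transitive abelian cover of $K_n$ of rank at most $r$. Then either $X$ is $K_n$ or $K_{n,n}-nK_2$, or $n=q+1$ for an odd prime power $q$ and $X$ is the join of one of
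\[
K_n,\qquad K_{n,n}-nK_2,\qquad Y_q
\]
with a possibly empty set of the covers $X_e$. Conversely, all these joins are $2$-arc-transitive.
\end{theorem}

Thus Problem~\ref{prob} is solved for each fixed rank apart from finitely many $n$. We do not treat $n\le24$, and we do not list the nonminimal covers whose rank is large compared with $n$.

Section~\ref{sec:prelim} translates the problem into module theory. In Section~\ref{sec:reduction} we reduce Theorem~\ref{thm:main} to a computation of multiplicities for three families of groups, which is carried out in Section~\ref{sec:cases}. Theorem~\ref{thm:rank} is proved in Section~\ref{sec:rank}, and Section~\ref{sec:conclusions} records the questions that remain.

\section{Preliminaries}\label{sec:prelim}

Let $\{u_x:x\in\Omega\}$ be the standard basis of $\Z^\Omega$. We identify the arc $(x,y)$ with $[x,y]=u_x\wedge u_y$, and define $\partial[x,y]=u_y-u_x$. Then $H=\ker\partial$ is the exterior square of the lattice of vectors with coordinate sum zero. It is generated by the triangles
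\[
t(x,y,z)=[x,y]+[y,z]+[z,x]=(u_y-u_x)\wedge(u_z-u_x).
\]
Since a simplex is acyclic, the defining relations are that $t$ is alternating and that
\begin{equation}\label{eq:four}
t(y,z,w)-t(x,z,w)+t(x,y,w)-t(x,y,z)=0.
\end{equation}

A voltage $\varphi$ with values in $N$ defines a graph on $\Omega\times N$, in which $(x,a)$ is adjacent to $(y,a+\varphi(x,y))$. A connected component of this graph is the cover attached to $\varphi$. We identify two covers if they are isomorphic over $K_n$, and use the following standard facts; cf.\ \cite{MMP,ConderMa}.

\begin{lemma}\label{lem:dictionary}
The abelian covers of $K_n$ correspond bijectively to the subgroups $U$ of finite index in $H$. For the cover given by $U$, we have $N=H/U$, and $G=\widehat G/N$ is the stabilizer of $U$ in $\Sym(\Omega)$. Conjugation in $\widehat G$ induces the natural action of $G$ on $H/U$.
\end{lemma}

The group $N$ acts regularly on the lifts of a given $2$-arc of $K_n$. Hence the cover is $2$-arc-transitive if and only if $G$ is $3$-transitive on $\Omega$.

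Fix a prime $p$, and let $\K$ be the algebraic closure of $\F_p$. Put $M=\K^\Omega$ and $C=\Lambda^2M$. Let $A\le M$ consist of the vectors with coordinate sum zero, and let $J=\K\one$ consist of the constant vectors. From now on, $\overline A=A/(A\cap J)$ denotes the \textit{heart} of $M$. We have an exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow H\otimes\K\longrightarrow C\overset{\partial}\longrightarrow A\longrightarrow0.
\end{equation}

Let $S\le\Sym(\Omega)$ be $2$-transitive. Let $D$ be the stabilizer in $S$ of an unordered pair of points, and let $\mathrm{sgn}$ be the sign of its action on that pair. For a $\K S$-module $L$, set
\[
m(L)=\dim_\K\Hom_S(H,L),\qquad L^-=\{v\in L:v^g=\mathrm{sgn}(g)v\text{ for all }g\in D\}.
\]

\begin{lemma}\label{lem:exact}
There is an exact sequence
\[
0\to\Hom_S(A,L)\to L^-\to\Hom_S(H,L)\to\Ext^1_{\K S}(A,L)\to\Ext^1_{\K S}(C,L).
\]
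If $p\nmid n$, then $m(L)=\dim L^--\dim\Hom_S(A,L)$.
\end{lemma}
\begin{proof}
The module $C$ is induced from the character $\mathrm{sgn}$ of $D$, so $\Hom_S(C,L)\cong L^-$. The first claim now follows from \eqref{eq:ses}. For $a\in A$ we have $\partial(\one\wedge a)=na$, so \eqref{eq:ses} splits if $p\nmid n$.
\end{proof}

Let $L$ be an irreducible $\K S$-module with exactly $b$ conjugates under the Frobenius automorphism of $\K$. Schur indices over finite fields are trivial, so the sum of these conjugates is $L_0\otimes\K$ for an irreducible $\F_pS$-module $L_0$ of dimension $b\dim L$. We call $L_0$ the \textit{$\F_p$-form} of $L$. Every irreducible $\F_pS$-module arises in this way.

\begin{lemma}\label{lem:descent}
The multiplicity of $L_0$ in the largest semisimple quotient of $H/pH$ is $m(L)$. If $m(L)=1$, then all nonzero $S$-homomorphisms $H\to L$ have the same kernel $U$, and $H/U\cong L_0$. In that case $U$ is fixed by every permutation that normalizes $S$ and preserves the isomorphism type of $L_0$.
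\end{lemma}
\begin{proof}
Let $E=\mathrm{End}_S(L_0)$, a finite field. Then $L\cong L_0\otimes_E\K$ for a suitable embedding of $E$, and so $\Hom_S(H,L)\cong\Hom_S(H,L_0)\otimes_E\K$. This proves the first claim. If $m(L)=1$, then $H$ has a unique $S$-submodule with quotient isomorphic to $L_0$, and the other claims follow.
\end{proof}

\section{Reduction to the irreducible quotients}\label{sec:reduction}

We assume from now on that $n\ge25$. Let $G$ be a $3$-transitive group on $\Omega$. By the classification of such groups \cite[Chapter~7]{Cameron}, $G$ has a perfect $2$-transitive normal subgroup $S$ of one of the following types:
\begin{enumerate}
\item $S=\Alt(n)$;
\item $S=G=\AGL_d(2)$, with $n=2^d$;
\item $S=\PSL_2(q)$, with $n=q+1$ and $G\le\PGamL_2(q)$.
\end{enumerate}

\begin{proposition}\label{prop:reduction}
Let $U\le H$ be a $G$-invariant subgroup such that $H/U$ is an irreducible $\F_pG$-module. Then $U=\bigcap_{g\in G}(\ker c)^g$ for a nonzero $S$-homomorphism $c$ from $H$ to an irreducible $\K S$-module $L$. Conversely, for any such $c$, the quotient of $H$ by this intersection has at most $m(L)$ composition factors as a $G$-module.
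\end{proposition}
\begin{proof}
Choose an irreducible $\F_pS$-quotient $L_0$ of $H/U$, and embed it in an irreducible $\K S$-module $L$. Let $c:H\to L$ be the resulting map. The intersection of the conjugates of $\ker c$ is a proper $G$-invariant subgroup containing $U$, so it equals $U$.

In the converse, the quotient is semisimple for $S$, and its constituents are the $G$-conjugates of $L_0$. By Clifford's theorem, each of its $G$-composition factors contains $L_0$. Now apply Lemma~\ref{lem:descent}.
\end{proof}

It therefore remains to compute $m(L)$ for all irreducible $L$. We begin with the trivial module. Let $H_S$ be the largest quotient of $H$ on which $S$ acts trivially. The next lemma recovers the covers of Example~\ref{ex} (1) and (6).

\begin{lemma}\label{lem:coinv}
If $S$ is $3$-transitive, then $H_S\cong\Z_2$. Otherwise $S=\PSL_2(q)$ with $q$ odd, and $H_S$ is $\Z_2^2$ or $\Z_4$ according as $q\equiv1$ or $3\pmod4$. In every case, the only $G$-invariant quotient of $H$ of order $2$ is the one that gives $K_{n,n}-nK_2$.
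\end{lemma}
\begin{proof}
In a quotient on which a $3$-transitive group acts trivially, all triangles have the same image $a$, and $a=-a$. Together with Example~\ref{ex} (1), this proves the first and last claims.

Let $S=\PSL_2(q)$ with $q$ odd, and let $\chi$ be the quadratic character of $\F_q$. The two orbits of $S$ on ordered triples of distinct points are distinguished by
\[
\varepsilon(x,y,z)=\chi\big(\det(x,y)\det(y,z)\det(z,x)\big).
\]
The product of the values of $\varepsilon$ on the four triples in \eqref{eq:four} is $1$.

If $q\equiv1\pmod4$, then $\varepsilon$ is symmetric. Thus $H_S$ has two generators, each equal to its negative. Each occurs an even number of times in \eqref{eq:four}, so $H_S\cong\Z_2^2$.

If $q\equiv3\pmod4$, then $\varepsilon$ is alternating, and $t(x,y,z)$ maps to $\varepsilon(x,y,z)a$ for a single generator $a$. Each relation \eqref{eq:four} becomes $0=0$ or $4a=0$. Every arc is reversed by an element of $S$, so $S$ fixes no nonzero vector of $H\otimes\mathbb Q$ and $H_S$ is finite. Hence $H_S\cong\Z_4$.
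\end{proof}

\section{Three-transitive actions}\label{sec:cases}

In this section $L$ denotes an irreducible $\K S$-module.

\subsection{The case $S=\Alt(n)$}

\begin{lemma}\label{lem:heart}
We have $m(\overline A)=0$ in every characteristic.
\end{lemma}
\begin{proof}
Let $c:H\to\overline A$ be an $S$-homomorphism. Take $\Delta=\{x,y,z\}$, and let $v\in A$ represent $c(t(x,y,z))$. The map $g\mapsto v^g-v$ is a homomorphism from the perfect group $\Alt(\Omega\setminus\Delta)$ to $J$. It is therefore zero, and $v$ is constant on $\Omega\setminus\Delta$. For the $3$-cycle $g=(x\,y\,z)$, the vector $v^g-v$ lies in $J$ and vanishes outside $\Delta$, so it is zero. Thus $v=\alpha\one_\Delta+\beta\one_{\Omega\setminus\Delta}$ for some $\alpha,\beta\in\K$.

An even permutation that induces a transposition on $\Delta$ fixes $v$ and negates the triangle. This gives $c=0$ if $p$ is odd.

Let $p=2$. If $n$ is even, then $v\in A$ forces $\alpha=\beta$, so $c=0$. If $n$ is odd, then $\alpha=0$, and $c$ maps the triangle on each $3$-set $\Delta$ to $\beta\one_{\Omega\setminus\Delta}$. Now \eqref{eq:four} gives $\beta\one_{\{x,y,z,w\}}=0$, so again $c=0$.
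\end{proof}

\begin{theorem}\label{thm:alt}
Let $S=\Alt(n)$. Then $m(L)\le1$, and the modules with $m(L)=1$ give exactly the covers in Example~\ref{ex} $(1)$--$(3)$.
\end{theorem}
\begin{proof}
Suppose that $p$ is odd. By Peel's theorem \cite{Peel}, $\Lambda^2\overline A$ is irreducible for $\Sym(n)$. Its Brauer character at a transposition is $(a-1)(a-4)/2\ne0$, where $a=\dim\overline A$, so it remains irreducible for $S$. It is a quotient of $H\otimes\K=\Lambda^2A$, and the kernel is either zero or the irreducible module $\one\wedge A\cong\overline A$. The claim follows from Lemma~\ref{lem:heart}.

Suppose that $p=2$. Identify $\Lambda^2\F_2^\Omega$ with the space of graphs on $\Omega$, equipped with the standard inner product, and put $Z=H/2H$. The span $E$ of the $4$-cycles is the Specht module of the partition $(n-2,2)$. It has dimension $n(n-3)/2=\dim Z-1$, so it consists of the members of $Z$ with an even number of edges.

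By \cite[Sections~11 and~12]{James}, $F=E/(E\cap E^\perp)$ is absolutely irreducible for $\Sym(n)$, the module $F\otimes\K$ occurs once in $C$, and the other composition factors of $C$ are trivial or $\overline A$. By \cite{Benson}, $F$ remains absolutely irreducible for $S$. In view of Lemmas~\ref{lem:coinv} and~\ref{lem:heart}, we need only find the $S$-homomorphisms $c:Z\to F$.

A nonzero $c$ does not vanish on $E$, since $Z/E$ is trivial. As $F$ has multiplicity one, $c$ restricts to the natural map on $E$. Hence $\ker c$ contains a graph $z$ with an odd number of edges, and $z^g-z\in E^\perp$ for all $g\in S$. It follows that $z$ has the same inner product with all $4$-cycles. The three $4$-cycles on a $4$-set sum to zero, so that inner product is zero and $z\in E^\perp$. Thus $\ker c=Z\cap E^\perp$. Conversely, if $Z\cap E^\perp$ contains a graph with an odd number of edges, then $Z/(Z\cap E^\perp)\cong F$.

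The space $E^\perp$ has dimension $n$. It therefore consists of the graphs $K_{a,b}$ with $a+b=n$ and their complements. A graph $K_{a,b}$ that lies in $Z$ has an even number of edges. Its complement lies in $Z$ if and only if each of $a,b$ is odd or zero.

For odd $n$ the only such complement is $K_n$, which has an odd number of edges exactly when $n\equiv3\pmod4$. For even $n$ both $a$ and $b$ are odd, and
\[
\binom a2+\binom b2\equiv\frac{n-2}2\pmod2,
\]
which is odd exactly when $n\equiv0\pmod4$. In these two cases $Z\cap E^\perp$ has dimension $1$ and $n-1$ respectively, which gives the ranks in Example~\ref{ex} (3).
\end{proof}

\subsection{The case $S=\AGL_d(2)$}

Let $\Omega=V=\F_2^d$. For $p=2$, we use the following special case of the results of \cite{BardoeSin}. As a $\GL(V)$-module, $\K^{V\setminus\{0\}}$ is the direct sum of the trivial module and a uniserial module whose factors, from the top, are $\Lambda^iV\otimes\K$ for $i=1,\dots,d-1$.

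\begin{theorem}\label{thm:affine}
Let $S=\AGL_d(2)$. If $p$ is odd, then $H\otimes\K$ is irreducible. If $p=2$, then $m(L)=1$ for $L=\K$ and $L=\Lambda^2V\otimes\K$, and $m(L)=0$ otherwise.
\end{theorem}
\begin{proof}
Let $p$ be odd. The functions $\chi_a(x)=(-1)^{a(x)}$ with $0\ne a\in V^*$ form a basis of $A$, so the vectors $\chi_a\wedge\chi_b$ form a basis of $H\otimes\K$. A nonzero submodule contains an eigenvector for the translations. This is a linear combination of vectors $\chi_a\wedge\chi_{a+s}$ with $s\ne0$ fixed.

For a linear form $\lambda$ on $V^*/\langle s\rangle$, the map $a\mapsto a+\lambda(a)s$ multiplies $\chi_a\wedge\chi_{a+s}$ by $(-1)^{\lambda(a)}$. Distinct pairs $\{a,a+s\}$ thus afford distinct characters of the group of these maps, and the submodule contains one basis vector. Since $\GL(V)$ is $2$-transitive on $V^*\setminus\{0\}$, it contains them all.

Let $p=2$, and let $c:H\to L$ be an $S$-homomorphism. The translations form a normal $2$-subgroup of $S$, so they act trivially on $L$. Put $\gamma(a,b)=c(t(0,a,a+b))$. By translation invariance and \eqref{eq:four}, $\gamma$ is a normalized symmetric $2$-cocycle on $V$ with $\gamma(a,a)=0$. The corresponding extension of $V$ by $L$ is abelian of exponent $2$, and so it splits. Hence
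\[
\gamma(a,b)=h(a)+h(b)+h(a+b)
\]
for some function $h:V\to L$.

It follows that $c$ factors through the equivariant map $H\to\F_2^{V\setminus\{0\}}$ induced by $[x,y]\mapsto u_{x+y}$. The image of this map is spanned by the vectors $u_a+u_b+u_{a+b}$. It is the Hamming code, that is, the kernel of $\F_2^{V\setminus\{0\}}\to V$. By the structure quoted above, its largest semisimple quotient over $\K$ is $\K\oplus(\Lambda^2V\otimes\K)$. This completes the proof.
\end{proof}

The voltage $x\wedge y$ maps $t(x,y,z)$ to $(x+y)\wedge(x+z)$. Hence Theorem~\ref{thm:affine} gives the covers in Example~\ref{ex} (1), (2) and (4).

\subsection{The case $S=\PSL_2(q)$, $p\mid q$}

We write $\Omega=\F_q\cup\{\infty\}$ in the next two subsections. Let $B$ be the stabilizer of $\infty$, let $T$ be the stabilizer of both $0$ and $\infty$, and let $D=T\langle w\rangle$ be the stabilizer of $\{0,\infty\}$.

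Let $q=p^f$. The irreducible $\K\mathrm{SL}_2(q)$-modules are
\[
L(\lambda)=\bigotimes_{i=0}^{f-1}\Sym^{\lambda_i}(\K^2)^{(p^i)},\qquad0\le\lambda_i\le p-1;
\]
see \cite{Bonnafe}. The module $A$ is the Steinberg module, for which all $\lambda_i=p-1$.

\begin{theorem}\label{thm:defining}
Let $S=\PSL_2(p^f)$. If $p=2$, then $m(\K)=1$ and $m(L)=0$ for all other $L$. If $p$ is odd, then $m(L)=1$ for $L=L(2e)$ with $e$ as in Example~\ref{ex} $(5)$, and $m(L)=0$ otherwise. The module $L(2e)$ gives the cover $X_e$, to which all of $\PGamL_2(q)$ lifts.
\end{theorem}
\begin{proof}
The weights of $L(\lambda)$ are the sums $\sum\mu_ip^i$ with $|\mu_i|\le\lambda_i$ and $\mu_i\equiv\lambda_i\pmod2$. A weight vector is fixed by $T$ if and only if its weight is divisible by $q-1$.

The weights $\pm(q-1)$ occur only in $A$, each once. They are interchanged by $w$, and so contribute one dimension to $A^-$. Since $p\nmid n$, this is cancelled by $\dim\Hom_S(A,A)=1$ in Lemma~\ref{lem:exact}.

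As $|\mu_i|<p$, a weight is zero only if all the $\mu_i$ are zero. This requires $\lambda=2e$ for an integer tuple $e$, and then $w$ acts on the one-dimensional zero weight space as $(-1)^{\sum e_i}$. The values of $m(L)$ follow.

The voltage $\varphi_e$ is $S$-equivariant, and $\varphi_e(0,\infty)$ is a nonzero vector of weight zero. If $\varphi_e$ vanished on $H$, it would factor through $A$. Then $L=A$, and $\varphi_e(0,\infty)$ would be a combination of the highest and lowest weight vectors, a contradiction. Thus $\varphi_e$ spans $\Hom_S(H,L(2e))$.

Finally, field automorphisms of $S$ and the Frobenius automorphism of $\K$ both shift $e$ cyclically, while $\PGL_2(q)$ preserves the isomorphism type of $L(2e)$. Lemma~\ref{lem:descent} gives the remaining claims, including those in Example~\ref{ex} (5).
\end{proof}

\subsection{The case $S=\PSL_2(q)$, $p\nmid q$}

Let $T'$ be a cyclic subgroup of $S$ of order $(q+1)/\gcd(2,q-1)$. Fix an involution $\sigma\in S$, chosen in $T$ if $q\equiv1\pmod4$ and in $T'$ if $q\equiv3\pmod4$. By \cite{Burkhardt}, the irreducible $\K S$-modules are the following; see also \cite{Bonnafe}.
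\begin{enumerate}
\item The trivial module $\K$, and the Steinberg module $\St=A$ when $p\nmid q+1$.
\item The modules $P_\theta$ of dimension $q+1$ induced from $B$, where $\theta:T\to\K^*$ is a character with $\theta^2\ne1$.
\item The cuspidal modules $Q_\psi$ of dimension $q-1$, where $\psi:T'\to\K^*$ is a character with $\psi^2\ne1$. If $p$ is odd and divides $q+1$, there is also $Q_1=\overline A$.
\item For odd $q$, two Weil modules $W_1,W_2$, which are interchanged by $\PGL_2(q)$. They have dimension $(q+1)/2$ if $q\equiv1\pmod4$ and $p$ is odd, and dimension $(q-1)/2$ otherwise.
\end{enumerate}
If $p$ is odd and divides $q+1$, the irreducible modules in the principal block are $\K$ and $Q_1$. If $p=2$, they are $\K$, $W_1$ and $W_2$, and $\overline A=W_1\oplus W_2$ by \cite{Mortimer}.

\begin{theorem}\label{thm:cross}
Let $S=\PSL_2(q)$ and $p\nmid q$. The nonzero values of $m(L)$ are those in Table~\ref{tab:cross}.
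\end{theorem}

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\caption{The irreducible quotients of $H\otimes\K$ for $p\nmid q$. The conditions on $\theta(\sigma)$ and $\psi(\sigma)$ are equalities in $\K$, so they always hold if $p=2$.}
\label{tab:cross}
\begin{tabular}{|c|c|c|c|}
\hline
$q$ & $L$ & Conditions & $m(L)$\\
\hline
even & $Q_\psi$ & & $1$\\
\hline
$1\pmod4$ & $Q_\psi$ & & $1$\\
 & $P_\theta$ & $\theta(\sigma)=-1$ & $2$\\
 & $W_1,W_2$ & $p$ odd, $q\equiv5\pmod8$ & $1$\\
 & $\K$ & $p=2$ & $2$\\
\hline
$3\pmod4$ & $P_\theta$ & & $1$\\
 & $Q_\psi$ & $\psi(\sigma)=1$ & $2$\\
 & $\St$ & $p\nmid q+1$ & $1$\\
 & $W_1,W_2$ & $q\equiv7\pmod8$ & $1$\\
 & $\K$ & $p=2$ & $1$\\
\hline
\end{tabular}
\end{table}

We first compute in characteristic zero. The elements of $D\setminus T$ are involutions, and $S$ has one class of involutions. For an ordinary character $\chi$ of $S$, we therefore have
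\[
\mu(\chi):=\langle\chi|_D,\mathrm{sgn}\rangle=\tfrac12\big(\langle\chi|_T,1\rangle-\chi(\sigma)\big).
\]
The character table gives the following pairs $\big(\langle\chi|_T,1\rangle,\chi(\sigma)\big)$, with the ordinary characters named like the modules above:
\begin{equation}\label{eq:chars}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
\chi & q\text{ even} & q\equiv1\ (4) & q\equiv3\ (4)\\ \hline
1 & (1,1) & (1,1) & (1,1)\\
\St & (2,0) & (3,1) & (3,-1)\\
P_\theta & (1,1) & (2,2\theta(\sigma)) & (2,0)\\
Q_\psi & (1,-1) & (2,0) & (2,-2\psi(\sigma))\\
W_i & & (1,(-1)^{(q-1)/4}) & (1,-(-1)^{(q+1)/4})
\end{array}
\end{equation}
The multiplicity of $\chi$ in $H\otimes\mathbb C$ is $\mu(\chi)$, except that for $\St$ it is $\mu(\St)-1$. Below, we always lift $\theta$ and $\psi$ to ordinary characters of order prime to $p$.

\begin{proof}[Proof of Theorem~\ref{thm:cross} for odd $p$]
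Each $L\ne Q_1$ is the reduction of the ordinary character $\chi$ of the same name. We claim that $\dim L^-=\mu(\chi)$. This is clear if $p\nmid q-1$, because $|D|$ is then prime to $p$.

Suppose that $p\mid q-1$. Then $L$ is either projective or a summand of a module induced from a linear character of $B$. In both cases it is a summand of a permutation module, and its lift as such has character $\chi$. The module $C$ is a summand of the permutation module on the cosets of $T$. Homomorphisms between summands of permutation modules lift to characteristic zero \cite[II.12]{Landrock}, so $\dim\Hom_S(C,L)=\mu(\chi)$, as claimed.

If $p\nmid q+1$, the theorem now follows from Lemma~\ref{lem:exact} and \eqref{eq:chars}. Let $p\mid q+1$. Then $A$ lies in the principal block, so $m(L)=\dim L^-$ for $L$ outside that block. Also $m(\K)=0$ by Lemma~\ref{lem:coinv}. Only $L=Q_1$ remains.

The orders of $B$ and $D$ are prime to $p$, so $M$ and $C$ are projective. The sequence $0\to A\to M\to\K\to0$ gives
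\[
\Ext^1_{\K S}(A,Q_1)\cong\HH^2(S,Q_1),\qquad\HH^i(S,A)\cong\HH^{i-1}(S,\K)\quad(i\ge2).
\]
A Sylow $p$-subgroup of $S$ is cyclic, and its normalizer acts on it through inversion. Hence $\HH^i(S,\K)$ has dimension $0,0,1$ for $i=1,2,3$. The sequence $0\to\K\to A\to Q_1\to0$ now gives $\HH^2(S,Q_1)\cong\HH^3(S,\K)\cong\K$.

Since $\dim\Hom_S(A,Q_1)=1$, Lemma~\ref{lem:exact} yields $m(Q_1)=\dim Q_1^-$. The Brauer character of $Q_1$ is $\St-1$, so this dimension is $\mu(\St)$, in agreement with the table.
\end{proof}

For $p=2$, we use the following known result \cite{Burichenko,Saunders}:
\begin{equation}\label{eq:H2}
\dim\HH^2(S,W_i)=\begin{cases}0&\text{if }q\equiv1\pmod4,\\1&\text{if }q\equiv3\pmod4.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cross} for $p=2$]
Here $q$ is odd, and $L^-$ is the fixed space $L^D$. Lemma~\ref{lem:coinv} gives $m(\K)$. The module $A$ lies in the principal block, so $m(L)=\dim L^D$ for $L=P_\theta$ and $L=Q_\psi$.

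For $P_\theta$ we apply Mackey's formula to the orbits of $D$ on $\Omega$. The orbit $\{0,\infty\}$ contributes no fixed vector, since $\theta\ne1$. Every other orbit has point stabilizers of order at most $2$, and contributes one dimension. There are two such orbits if $q\equiv1\pmod4$ and one if $q\equiv3\pmod4$.

If $q\equiv1\pmod4$, then $Q_\psi$ is projective, and $\dim Q_\psi^D=\mu(Q_\psi)=1$. If $q\equiv3\pmod4$, then $|T|$ is odd. Thus $Q_\psi^T$ is the reduction of the $T$-fixed part of a lattice affording $Q_\psi$. As $\psi$ has odd order, \eqref{eq:chars} shows that this part has rank $2$ and that $w$ acts on it as $-1$. Hence $\dim Q_\psi^D=2$.

It remains to treat $W=W_i$. Let $R\le B$ be the group of translations. Its characters on $\overline A$ are the nontrivial ones, each occurring once, and $T$ permutes them in two regular orbits. It follows that $W^R=0$ and $\dim W^T=1$. Since $W$ is a quotient of $A$, the first map in Lemma~\ref{lem:exact} is an isomorphism.

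The group $R$ is normal in $B$ and has odd order, so $\Ext^j_{\K S}(M,W)=\HH^j(B,W)=0$ for all $j$. We obtain an embedding
\[
\Hom_S(H,W)\hookrightarrow\Ext^1_{\K S}(A,W)\cong\HH^2(S,W).
\]
By \eqref{eq:H2}, $m(W)=0$ if $q\equiv1\pmod4$, and $m(W)\le1$ otherwise.

If $q\equiv7\pmod8$, both ordinary Weil characters occur in $H\otimes\mathbb C$ by \eqref{eq:chars}. Over a suitable ring of $2$-adic integers, $H$ therefore maps onto a lattice whose reduction is $W$. Hence $m(W)=1$.

Let $q\equiv3\pmod8$. The ordinary characters of the principal block are $1$, $\St$ and the two Weil characters. Of these only $\St$ occurs in $H\otimes\mathbb C$, and it occurs once. So the principal block component of $H\otimes\K$ has the composition factors $\K,W_1,W_2$, each once.

Suppose that $m(W)\ne0$. Applying $\PGL_2(q)$, we see that both Weil modules are quotients of this component. The trivial module is a quotient as well, so the component is semisimple and contains a nonzero fixed vector. However, the fixed vectors of $C$ are the multiples of the sum of all edges, whose boundary is $q\one\ne0$. This contradiction completes the proof.
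\end{proof}

Theorems~\ref{thm:alt}, \ref{thm:affine}, \ref{thm:defining} and~\ref{thm:cross} cover all pairs $(S,p)$. In the first three, every nonzero $m(L)$ equals $1$ and the corresponding kernel is $G$-invariant, so we obtain the covers in Example~\ref{ex} (1)--(5). Theorem~\ref{thm:main} now follows from Lemma~\ref{lem:dictionary} and Proposition~\ref{prop:reduction}.

\section{Covers of bounded rank}\label{sec:rank}

We now prove Theorem~\ref{thm:rank}. Let $N=H/U$ be the covering group, and take $G$ and $S$ as in Section~\ref{sec:reduction}. Considering $r\le3$ and $r\ge4$ separately, we see that the hypothesis on $n$ implies
\begin{equation}\label{eq:bounds}
n>2^{r+1},\qquad n>2r+2,\qquad n-1>(2r)^{r/3}.
\end{equation}
Each Sylow subgroup $N_p$ of $N$ is a $G$-invariant quotient of $H$, and $X$ is the join of the corresponding covers. Every section of $N$ is generated by $r$ elements.

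\begin{lemma}\label{lem:two}
The cover given by $N_2$ is $K_n$, $K_{n,n}-nK_2$ or $Y_q$.
\end{lemma}
\begin{proof}
Suppose that $S$ acts nontrivially on an $S$-composition factor of $N_2$. Then the simple group $\Alt(n)$, $\GL_d(2)$ or $\PSL_2(q)$ embeds in $\GL_r(2)$. Each of these contains an element of order at least $n/2$, which exceeds $2^r$ by \eqref{eq:bounds}. This is impossible, since the elements of $\GL_r(2)$ have order less than $2^r$.

Thus $S$ induces a $2$-group on $N_2$. As $S$ is perfect, it acts trivially, and Lemma~\ref{lem:coinv} applies.
\end{proof}

\begin{lemma}\label{lem:odd}
Suppose that $p$ is odd and $N_p\ne0$. Then $S=\PSL_2(p^f)$ for some $f$, and the cover given by $N_p$ is a join of covers $X_e$.
\end{lemma}
\begin{proof}
The module $N_p$ has an irreducible $S$-quotient of dimension at most $r$. For odd $p$, the quotients in Theorems~\ref{thm:alt}, \ref{thm:affine} and~\ref{thm:cross} all have dimension at least $(n-2)/2>r$. Hence $S=\PSL_2(q)$ with $q=p^f$, and the quotient is the $\F_p$-form of some $L(2e)$.

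If $e$ has $b$ distinct cyclic shifts, then it has at least $f/b$ nonzero entries. Therefore $r\ge b\cdot3^{f/b}\ge3f$. By \eqref{eq:bounds} we have $p^{r/3}\ge q>(2r)^{r/3}$, so $p>2r$.

By Guralnick's theorem \cite{Guralnick}, a faithful module of dimension at most $p-2$ in characteristic $p$ is semisimple if the group has no nontrivial normal $p$-subgroup. Thus $N_p/pN_p$ is semisimple for $S$. By Lemma~\ref{lem:descent} and Theorem~\ref{thm:defining}, it gives a join of covers $X_e$, and it has no trivial composition factor.

It remains to show that $pN_p=0$. Put $N'=N_p/p^2N_p$. Take $u\in S$ of order $p$, and let $x=u-1$ act on $N'$. Then $x^r$ annihilates both $N'/pN'$ and $pN'$, so $x^{2r}=0$ and hence $x^p=0$. We obtain
\[
0=(1+x)^p-1=px\big(1+xg(x)\big)
\]
for an integer polynomial $g$. The last factor is invertible, so $px=0$.

Thus $u$ acts trivially on $pN'$, and so does the simple group $S$. But $pN'$ is a homomorphic image of $N_p/pN_p$, which has no trivial composition factor. Hence $pN'=0$, and so $pN_p=0$.
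\end{proof}

Lemmas~\ref{lem:two} and~\ref{lem:odd} show that $X$ has the form stated in Theorem~\ref{thm:rank}. Conversely, the $3$-transitive group $\PGamL_2(q)$ lifts to $K_{n,n}-nK_2$, to $Y_q$ and to every $X_e$, and hence to their joins. The proof of Theorem~\ref{thm:rank} is complete.

\section{Conclusions}\label{sec:conclusions}

We have determined the irreducible quotients of the cycle space of $K_n$ for the three infinite families of $3$-transitive groups, in every characteristic. This gives the minimal $2$-arc-transitive abelian covers for $n\ge25$. It also shows that, for fixed rank and large $n$, the only building blocks are the covers of degree at most four from \cite{DMW} and the covers $X_e$.

Three parts of Problem~\ref{prob} remain open. The degrees $n\le24$ involve the Mathieu groups and $2^4{:}\Alt(7)$, and their minimal covers are not determined here. In the rows of Table~\ref{tab:cross} with $m(L)=2$, we have not decided which choices of $c$ give minimal joins, or when the resulting graphs are isomorphic. Finally, a list of the nonminimal covers of unrestricted rank would require all the invariant sublattices of $H$, and not only the maximal ones.

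\end{document}
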